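\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\dens}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title[An $L^1$ ergodic theorem along primes]{A pointwise ergodic theorem in $L^1$ along sets of prime numbers}
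\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k$ we construct a set of primes of relative density at least $1/\log_k x$, where $\log_k$ is the $k$-fold logarithm, along which the ergodic averages of every $L^1$ function converge almost everywhere. Its maximal function is of weak type $(1,1)$. The density is optimal: no set of primes satisfying this bound for all $k$ has either property.
\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a measure preserving transformation of a probability space $(X,\calB,\mu)$. For an infinite set $\bfS$ of primes we write $\pi_\bfS(N)=\#(\bfS\cap[1,N])$ and
\[
	\scrA^\bfS_N f(x)=\frac{1}{\pi_\bfS(N)}\sum_{p\in\bfS,\ p\le N} f\big(T^p x\big).
\]
When $\bfS$ is the set $\PP$ of all primes, these averages converge almost everywhere for $f\in L^r$, $r>1$, by the work of Bourgain \cite{bou} and Wierdl \cite{wrl}. Unlike Birkhoff's theorem, this does not extend to $r=1$. That was shown by LaVictoire \cite{LaV}, who built on the counterexample of Buczolich and Mauldin \cite{BM} for the squares. Trojan \cite{tro} then obtained convergence in $L(\log L)^2(\log\log L)$, and Lacey, Mousavi and Rahimi \cite{LMR} removed one logarithm under the Generalized Riemann Hypothesis. For thin sets of primes, such as those of Piatetski-Shapiro, convergence is known when $r>1$, see \cite{mir,tro2}.

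Sparseness alone does not prevent convergence in $L^1$, see \cite{buc,UZ,chr2,LaV2,BCK}. The counterexample for the primes comes from their distribution in residue classes, which is concentrated on the units and is therefore singular on the profinite integers. Every subset of $\PP$ inherits this singularity. To our knowledge, no infinite set of primes was known to satisfy the ergodic theorem in $L^1$. We show that such sets exist, and we determine how dense they can be.

\begin{maintheorem}\label{thm:A}
For each $k\in\NN$ there is a set $\bfS\subset\PP$ with
\begin{equation}\label{eq:dens}
	\pi_\bfS(N)\ge\frac{\pi(N)}{\log_k N}\qquad\text{for all sufficiently large }N,
\end{equation}
such that, in every system $(X,\calB,\mu,T)$ and for every $f\in L^1(X,\mu)$, the averages $\scrA^\bfS_N f$ converge $\mu$-almost everywhere. If all powers of $T$ are ergodic, the limit is $\int f\,{\rm d}\mu$.
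\end{maintheorem}

One set cannot serve for all $k$.

\begin{maintheorem}\label{thm:B}
Suppose that $\bfS\subset\PP$ satisfies \eqref{eq:dens} for every $k\in\NN$. Then in each non-atomic ergodic system there is $f\in L^1(X,\mu)$ such that $\scrA^\bfS_N f$ diverges on a set of positive measure.
\end{maintheorem}

In particular, Theorem \ref{thm:B} applies to every set of primes of positive lower relative density. The two theorems concern the space $L^1$ itself; we do not address the best Orlicz space for $\bfS=\PP$.

Theorem \ref{thm:A} rests on a maximal inequality on the integers. For $f:\ZZ\to\mathbb{C}$, let $\calA^\bfS_N f(x)$ be the mean of $f(x+p)$ over $p\in\bfS\cap[1,N]$.

\begin{maintheorem}\label{thm:C}
For the set $\bfS$ of Theorem \ref{thm:A} there is $C_k>0$ such that for all $f\in\ell^1(\ZZ)$ and $\lambda>0$,
\[
	\Big|\Big\{x\in\ZZ:\sup_N\big|\calA^\bfS_N f(x)\big|>\lambda\Big\}\Big|\le C_k\lambda^{-1}\|f\|_{\ell^1}.
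\]
\end{maintheorem}

We now outline the argument. Convolution with the uniform measure on the units modulo $q$ turns a point mass into a function with a single non-zero value. The counterexamples of \cite{BM,LaV} use this to place all of a given mass at a chosen height, and they do so for many moduli at the same time. We keep the singularity but remove the single height. Modulo a product $q_b$ of primes from a long range, our set is distributed like an average of $n_b$ random measures whose supports have very different sizes. At any given scale, the mass at a point can then be near the critical height for at most one of these measures. The main step, Theorem \ref{thm:model}, shows that different moduli therefore seldom reach the critical height together.

The primes larger than an iterated logarithm of $N$ are not used in the construction, and their effect has to be controlled without any loss. For this we prove a weak type $(1,1)$ inequality, uniform over blocks of scales $[N,e^N]$. It combines the $\ell^2$ version of the Calder\'on--Zygmund method due to Fefferman \cite{feff}, Christ \cite{chr}, and Urban and Zienkiewicz \cite{UZ} with Braverman's theorem \cite{bra} on circuits of bounded depth. The proof of Theorem \ref{thm:B} follows the scheme of \cite{BM,LaV}, with moduli selected by an entropy argument.

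The set $\bfS$ is constructed in Section \ref{sec:con}, and Section \ref{sec:l2} contains the $\ell^2$ estimates. Sections \ref{sec:block} and \ref{sec:model} treat one block of scales and the periodic model, respectively. Theorems \ref{thm:C} and \ref{thm:A} are deduced in Section \ref{sec:app}, and Theorem \ref{thm:B} is proved in Section \ref{sec:div}.

\subsection*{Notation}
We write $A\lesssim B$ for $A\le CB$, where, outside Section \ref{sec:div}, $C$ may depend on $k$ only. Functions on $\ZZ_q=\ZZ/q\ZZ$ are identified with $q$-periodic functions. The symbol $\EE$ is the mean over a period, $\dens(G)=\EE\ind{G}$, and $\hat w(\xi)=\EE_n\, w(n)e^{-2\pi i\xi n}$ for rational $\xi$. We set
\[
	\rho\star F(u)=\EE_r\,\rho(r-u)F(r),\qquad M_N[w]f(x)=\frac1N\sum_{1\le n\le N}w(n)f(x+n).
\]
For square-free $q$, let $\Lambda_q(n)=q/\varphi(q)$ if $(n,q)=1$, and $\Lambda_q(n)=0$ otherwise. Thus $\hat\Lambda_q(a/r)=\mu(r)/\varphi(r)$ if $r\mid q$ and $(a,r)=1$, where $\mu$ is the M\"obius function. Finally, $W_z=\prod_{p\le z}p\le 4^z$. Standard facts about primes can be found in \cite{mv}.

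\section{Construction of the set}\label{sec:con}
Fix $k$. Let $P_0$ be a large absolute constant and $P_b=\exp(P_{b-1})$. We put $q_0=W_{P_0}$ and, for $b\ge1$,
\[
	q_b=\prod_{P_{b-1}<p\le P_b}p,\qquad n_b=\epsilon_b^{-1}=2^{6b^2},\qquad A_b=\lceil P_b^{10}\rceil,\qquad\gamma_b=(\log P_{b-1})^{-1/2}.
\]
Let $Q_b=q_0\cdots q_b$, so that $Q_b\le P_{b+1}^2$. By the choice of $P_0$, the numbers $\gamma_bn_b^6$ are as small as we please, uniformly in $b$.

\begin{lemma}\label{lem:rho}
For $b\ge1$ and $1\le t\le n_b$ there is $\rho_{b,t}:\ZZ_{q_b}\to[0,\infty)$ of mean one, supported on at most $A_b^{2t+1}$ units, such that $|\hat\rho_{b,t}(\xi)|\lesssim P_{b-1}^{-1}$ for $\xi\ne0$, and for all $F\ge0$,
\begin{equation}\label{eq:mix}
	\EE\big|\rho_{b,t}\star F-\EE F\big|^2\le8\gamma_b(\EE F)^2+CP_bA_b^{-2t-1}\,\EE F^2.
\end{equation}
\end{lemma}
\begin{proof}
Write $q=q_b$, $P=P_{b-1}$, $\gamma=\gamma_b$. Let $\rho_{b,t}$ be the density of the empirical measure of $A_b^{2t+1}$ independent uniformly distributed units. By Hoeffding's inequality, with positive probability
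\[
	\|\hat\rho_{b,t}-\hat\Lambda_q\|_\infty^2\lesssim P_bA_b^{-2t-1}.
\]
This gives the bound on the Fourier coefficients, and reduces \eqref{eq:mix} to an estimate for $\Lambda_q$. Let $s(h)=\sum_{p\mid(h,q)}1/p$. We have $\EE_n\Lambda_q(n)\Lambda_q(n+h)\le e^{2s(h)}$, hence
\[
	\EE|\Lambda_q\star F-\EE F|^2\le(e^{2\gamma}-1)(\EE F)^2+\EE\big(e^{2s}\ind{s>\gamma}\big)\,\EE F^2.
\]
Since $e^x-1\le xP/\log P$ on $[0,\log P]$, we get $\EE e^{sP\log P}\le\prod_{p>P}(1+P^2p^{-2})\le e^{2P}$. Therefore
\[
	\EE\big(e^{2s}\ind{s>\gamma}\big)\le e^{-\gamma(P\log P-2)+2P}\le e^{-P/(2\gamma)}\le A_b^{-2n_b-1}.\qedhere
\]
\end{proof}

We define $\rho_0=\Lambda_{q_0}$, $\rho_b=\epsilon_b\sum_t\rho_{b,t}$, and $\sigma_b=\rho_0\rho_1\cdots\rho_b$. The function $\sigma_b$ has mean one and is supported on the units modulo $Q_b$. Moreover,
\begin{equation}\label{eq:sigma}
	0\le\sigma_b\le Q_b,\qquad\|\hat\sigma_b-\hat\sigma_{b-1}\|_\infty\lesssim P_{b-1}^{-1}.
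\end{equation}

Next we replace these weights by sets. For $m\ge1$, form $R_m$ by selecting each unit $r$ modulo $Q_{m+1}$ independently with probability $\sigma_m(r)/Q_m$. Put $v_m=\varphi(Q_m)\ind{R_m}$ and $w_m=v_m\Lambda_{Q_{m+1}}$. The expected value of $w_m$ is $\sigma_m\Lambda_{q_{m+1}}$, and $w_m\lesssim P_{m+1}^3$, whereas $Q_{m+1}\ge\exp(P_{m+1}/2)$. By Hoeffding's inequality, we can fix $R_m$ so that
\begin{equation}\label{eq:w}
	\|\hat w_m-\hat\sigma_m\|_\infty\lesssim P_m^{-1}.
\end{equation}
Finally, let $N_m=P_{m+k+4}$ and
\[
	\bfS=\bigcup_{m\ge1}\big\{p\in\PP:N_m<p\le N_{m+1},\ p\bmod Q_{m+1}\in R_m\big\}.
\]
Note that $N_{m+1}=e^{N_m}$, and that $Q_{m+1}\le\log\log N$ for $N\ge N_m$. For such real $N$ we use the weighted averages
\[
	\calM^m_Nf(x)=\frac1N\sum_{p\le N}v_m(p)f(x+p)\log p.
\]
The Siegel--Walfisz theorem and \eqref{eq:w} give $\calM^m_N1=1+\calO(P_m^{-1})$.

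\begin{lemma}\label{lem:sum}
The set $\bfS$ satisfies \eqref{eq:dens}. For $N\ge2N_1$ there are signed measures $\kappa_N$ on the set of pairs $(m,t)$ with $N_m\le t\le N_{m+1}$, of bounded total variation, such that
\[
	\calA^\bfS_N=\int\calM^m_t\,{\rm d}\kappa_N(m,t).
\]
For each fixed $m$, the variation of $\kappa_N$ on the pairs $(m,t)$ tends to zero as $N\to\infty$.
\end{lemma}
\begin{proof}
Let $N_m<N$ and $y=\min(N,N_{m+1})$. By partial summation,
\[
	\sum_{p\in\bfS\cap(N_m,y]}f(\cdot+p)=\frac1{\varphi(Q_m)}\bigg(\frac{y\,\calM^m_yf}{\log y}-\frac{N_m\,\calM^m_{N_m}f}{\log N_m}+\int_{N_m}^y\frac{\calM^m_tf}{\log^2t}\,{\rm d}t\bigg).
\]
The coefficients have total size $\calO(a_m)$, where $a_m=y/(\varphi(Q_m)\log y)$. Taking $f=1$, we see that the sum has $\gtrsim a_m$ terms if $y\ge2N_m$. If $y<2N_m$, then $a_m\lesssim a_{m-1}$. Hence $\pi_\bfS(N)\gtrsim\sum_ma_m$, which gives the assertions about $\kappa_N$. It also gives \eqref{eq:dens}, because $\log_kN\ge Q_m^2$ for $N>N_m$.
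\end{proof}

\section{$\ell^2$ theory}\label{sec:l2}
\begin{lemma}\label{lem:per}
If $w$ has period $q$, then $\big\|\sup_{N\ge q^6}|M_N[w]f|\big\|_{\ell^2}\lesssim\|\hat w\|_\infty\|f\|_{\ell^2}$.
\end{lemma}
\begin{proof}
Let $D_N(\theta)=N^{-1}\sum_{1\le n\le N}e^{2\pi in\theta}$ and $L=q^3$. The multiplier of $M_L[w]$ equals $\sum_\xi\hat w(\xi)D_L(\theta+\xi)$, which is $\calO(\|\hat w\|_\infty)$ since the frequencies are $1/q$-separated. If $jL\le N<(j+1)L$, then
\[
	M_N[w]f(x)=\frac LN\sum_{0\le i<j}M_L[w]f(x+iL)+\calO\big(j^{-1}\|w\|_\infty M_L[1]|f|(x+jL)\big).
\]
To the first term we apply the Hardy--Littlewood theorem in each class modulo $L$. The errors are summed in $\ell^2$ over $j\ge L$, using $\|w\|_\infty\le q\|\hat w\|_\infty$.
\end{proof}

\begin{lemma}\label{lem:exp}
If $\frac12(\log N)^{3/4}\le z\le(\log N)^{3/4}$, then for all $\theta$,
\[
	\frac1N\sum_{p\le N}e^{2\pi ip\theta}\log p=\frac1N\sum_{1\le n\le N}\Lambda_{W_z}(n)e^{2\pi in\theta}+\calO(z^{-1}).
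\]
\end{lemma}
\begin{proof}
By the theorems of Siegel--Walfisz and Vinogradov (see \cite[Chapter 3]{vau}), there is $B\ge2$ with the following property. Up to $\calO(1/\log N)$, the left side equals $\mu(q)\varphi(q)^{-1}D_N(\theta-a/q)$ if $|\theta-a/q|\le(\log N)^B/N$ for a reduced fraction with $q\le(\log N)^B$, and equals zero if there is no such fraction.

The main term on the right is the sum of the same expressions over all reduced $a/q$ with $q\mid W_z$. As $W_z\le N^{1/10}$, only the fraction nearest to $\theta$ can contribute more than a negligible amount. On a major arc with $q\mid W_z$ the two sides agree. On a major arc with $q\nmid W_z$ we have $|\mu(q)|/\varphi(q)\lesssim1/z$, and the right side is negligible. On the minor arcs both sides are $\calO(1/\log N)$.
\end{proof}

For $1<\tau\le2$, let $\calN_m^\tau=\{\tau^jN_m:j\ge0\}\cap[N_m,2N_{m+1}]$, and $\calN_m=\calN_m^2$.

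\begin{theorem}\label{thm:l2}
For all $m\ge1$,
\[
	\Big\|\sup_{N\in\calN_m^\tau}\big|\calM^m_Nf-M_N[\sigma_m]f\big|\Big\|_{\ell^2}\le C_\tau P_m^{-1}\|f\|_{\ell^2}.
\]
\end{theorem}
\begin{proof}
Let $z(N)$ be the largest power of two not exceeding $(\log N)^{3/4}$. For $z\ge P_{m+1}$ put $g_z=v_m\Lambda_{W_z}=w_m\Lambda_{W_z/Q_{m+1}}$. Since $\sum_\xi|\hat v_m(\xi)|\le(\log\log N)^2$, Lemma \ref{lem:exp} shows that $\calM^m_N-M_N[g_{z(N)}]$ has norm $\lesssim(\log\log N)^2(\log N)^{-3/4}$ on $\ell^2(\ZZ)$. The sum of the squares of these norms over $\calN^\tau_m$ is at most $C_\tau(\log N_m)^{-1/3}\le C_\tau P_m^{-2}$.

Now write $g_{z(N)}-\sigma_m$ as $g_{z(N_m)}-\sigma_m$ plus the differences $g_{2z}-g_z$, where $z$ runs over the powers of two in $[z(N_m),z(N))$. The first function has Fourier coefficients $\calO(P_m^{-1})$ by \eqref{eq:w}, and $g_{2z}-g_z$ has Fourier coefficients $\calO(z^{-1})$. Each of them occurs only for $N$ larger than the sixth power of its period. Lemma \ref{lem:per} completes the proof.
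\end{proof}

\section{Weak type estimates in one block}\label{sec:block}
Here and in Section \ref{sec:model} we pass to dyadic intervals as follows. Let $\ell\in[4N,8N)$ be a power of two. After a random translation of the dyadic grid, $[x,x+N]$ lies in a dyadic interval of length $\ell$ with probability at least $1/2$. Thus, when we estimate a level set of the maximum of finitely many averages with $f,w\ge0$, we may replace $M_N[w]f(x)$ by
\[
	\frac1{|I|}\sum_{y\in I}f(y)w(y-x),\qquad x\in I,\quad|I|=\ell,
\]
where $I$ belongs to an arbitrary translate of the grid.

We need two results on Boolean circuits with gates AND, OR and NOT of unbounded fan-in. Braverman \cite{bra} proved that, for a circuit of depth $d$ and size $s$, the acceptance probabilities under the uniform distribution and under any $h$-wise independent distribution differ by at most $\delta$, provided that $h\ge(\log(s/\delta))^{C_d}$. By \cite{AGM}, if every $h$ out of $n$ random bits are $\delta$-close to uniform in total variation, then their joint law is $\calO(n^h\delta)$-close to an $h$-wise independent one.

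\begin{lemma}\label{lem:circ}
There is $C_0\ge1$ with the following property. Let $s\ge z$ be large, and let $E\subset\ZZ_{W_z}$ be defined by a circuit of depth at most $8$ and size at most $s$, whose inputs are conditions $u\equiv r\pmod p$ with $p\le z$. If $I$ is an interval with $\log|I|\ge(\log s)^{C_0}$, then
\[
	\bigg|\frac{|E\cap I|}{|I|}-\dens(E)\bigg|\le\frac1s.
\]
\end{lemma}
\begin{proof}
Let $\ell\le s$. For each $p\le z$, split $\{0,\dots,2^\ell-1\}$ into $p$ intervals whose lengths differ by at most one. Encode $u\bmod p$ by the $\ell$ binary digits of a random element of the corresponding interval. In these bits, $E$ is given by a circuit of bounded depth and size $s^{\calO(1)}$. Braverman's theorem applies to it with $\delta=1/(4s)$ and $h=(\log s)^{\calO(1)}$.

If $u$ is uniform in $I$, then any $h$ of the bits involve at most $h$ primes, so they are $(z^h/|I|+hz2^{-\ell})$-close to uniform. Take $\ell=\lceil Ch\log s\rceil$. If $\log|I|\ge\ell$, the law of all the bits is $1/(4s)$-close to an $h$-wise independent one. Hence $|E\cap I|/|I|$ is within $1/(2s)$ of the acceptance probability for uniform bits. The same holds for an interval whose length is a large multiple of $W_z$.
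\end{proof}

\begin{theorem}\label{thm:block}
There is $C>0$ such that for all $m\ge1$ and all finitely supported $f\ge0$,
\[
	\Big|\Big\{x\in\ZZ:\sup_{N\in\calN_m}\calM^m_Nf(x)>C\Big\}\Big|\le C\|f\|_{\ell^1}.
\]
\end{theorem}
\begin{proof}
Let $c=1/(8C_0)$. Two ranges of the form
\[
	[X,Y],\qquad X\ge N_m,\qquad Y=\exp\exp\big((\log X)^c\big),
\]
cover $[N_m,2N_{m+1}]$, so we restrict $N$ to $\calN_m\cap[X,Y]$. Put $z=(\log Y)^4=\exp(4(\log X)^c)$ and $g=v_m\Lambda_{W_z}$. The function $g$ has mean $\calO(1)$ and takes only the values $0$ and $G$, where
\[
	G\lesssim\varphi(Q_m)\log z,\qquad G\le(\log z)^2.
\]

\begin{claim}\label{clm:sieve}
The operator $f\mapsto\sup_NM_N[g]f$ is of weak type $(1,1)$ with an absolute constant.
\end{claim}

For dyadic $I$ with $X\le|I|\le8Y$, let $Z(I,u)=|I|^{-1}\sum_{y\in I}f(y)g(y-u)$. Let $I_0$ be one of the shortest of these intervals, let $I_0\subset I_1\subset\cdots$ be those containing it, and let $a_j$ be the mean of $f$ on $I_j$. There are at most $z$ indices $j$. The intervals $I_0$ with $\max a_j>1$ cover at most $\|f\|_{\ell^1}$ points. If $\max a_j\le1/G$, then $Z(I_j,u)\le1$ for all $j$ and $u$. The other intervals $I_0$ cover at most $G\|f\|_{\ell^1}$ points; we fix one of them.

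For each $j$ with $a_j>0$, sample $n=\lceil(\log z)^6\rceil$ independent points $y_i\in I_j$, with law proportional to $f$, and put $\tilde Z_j(u)=a_jn^{-1}\sum_ig(y_i-u)$. For each $u$, Hoeffding's inequality shows that $|\tilde Z_j(u)-Z(I_j,u)|\le1$ except with probability $z^{-3}$. So we can fix the samples in such a way that this holds for all $j$, outside a set of $u$ of density $\calO(z^{-2})$ both in $I_0$ and in $\ZZ_{W_z}$.

The condition $g(y-u)\ne0$ is a circuit of depth $3$ and size at most $z^3$, and $\tilde Z_j(u)>2$ is a disjunction of at most $2^n$ conjunctions of such conditions. Therefore $\{\max_j\tilde Z_j>2\}$ satisfies the hypotheses of Lemma \ref{lem:circ} on $I_0$ with $s=\exp((\log z)^7)$. We obtain
\[
	\big|\{x\in I_0:\max_jZ(I_j,x)>3\}\big|\le|I_0|\,\dens\{u:\max_jZ(I_j,u)>1\}+\calO(|I_0|/z).
\]
Sum over $I_0$. The errors contribute $\calO(G\|f\|_{\ell^1}/z)$. The main terms contribute at most $\EE_u\sum_yf(y)g(y-u)\lesssim\|f\|_{\ell^1}$, by the dyadic maximal inequality for each fixed $u$. This proves the claim.

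To compare the primes with $g$ we use a smooth Selberg weight, as in \cite[Appendix D]{GT}. Let $R=N^{1/100}$, $\Pi=W_R/W_z$ and $L=\Pi/\varphi(\Pi)$, so that $L$ is comparable to $\log N/\log z$. Fix a smooth real function $\chi$ supported in $[-1,1]$ with $\chi(0)=1$, and put
\[
	\nu(n)=L\bigg(\sum_{d\mid(n,\Pi)}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big)\bigg)^2.
\]
Then $v_m(p)\log p\lesssim g(p)\nu(p)$ for primes $R<p\le N$. Define
\[
	e_N=N^{-1}g\cdot(\nu-\EE\nu)\ind{[1,N]},\qquad H_N=\frac N{\varphi(Q_m)\log N}.
\]

\begin{claim}\label{clm:corr}
We have $\EE\nu\lesssim1$, $\sum_ne_N(n)^2\lesssim H_N^{-1}$, and for $h\ne0$,
\[
	\Big|\sum_ne_N(n)e_N(n+h)\Big|\lesssim N^{-1}(\log N)^{-2}.
\]
\end{claim}

By Fourier inversion for $\chi$, for $j=1,2$ the function $L^{-j}\nu^j$ is an integral, against a Schwartz function of $(t_1,\dots,t_{2j})$, of
\[
	\prod_{p\mid(n,\Pi)}\beta_p,\qquad\beta_p=\prod_{i=1}^{2j}\big(1-p^{-\sqrt{-1}\,t_i/\log R}\big).
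\]
Mertens' estimates give $\sum_{p\le R}|\beta_p|/p\lesssim\log(2+|t_1|)$, hence
\[
	\prod_{p\mid\Pi}\Big(1-\frac1p+\frac{|\beta_p|}p\Big)\lesssim L^{-1}(2+|t_1|)^C.
\]
Thus $\EE\nu\lesssim1$ and $\EE\nu^2\lesssim L$. Likewise, for reduced $a/q$ with $q\mid\Pi$, the coefficient $\hat\nu(a/q)$ is independent of $a$ and is $\calO(\prod_{p\mid q}6/p)$. Let $\Gamma(h)$ be the covariance of $\nu$ and $\nu(\cdot+h)$. Ramanujan sums to a square-free modulus $q$ are bounded by $(q,h)$, so
\[
	\Gamma(0)\lesssim L,\qquad|\Gamma(h)|\lesssim\prod_{p>z}\Big(1+\frac{36(p,h)}{p^2}\Big)-1\lesssim\frac{\log N}z\quad\text{for }0<|h|\le N.
\]

Recall the fundamental lemma of the sieve \cite[Chapter 6]{FI}. Suppose that we remove from a progression of $n$ terms at most two classes modulo each of some odd primes $p\le z$ not dividing its difference. Then, for $s\ge1$, the number of remaining terms differs from its expected value by $\calO(ne^{-s}+z^{2s})$. We expand $\nu-\EE\nu$ as a sum over divisors $d\le R^2$, with coefficients $\calO(L\prod_{p\mid d}3)$, split $n$ into classes modulo $Q_{m+1}$, and apply the lemma with $z^s=N^{1/4}$. Since $s\ge\sqrt{\log N}$, for $|h|\le N$ we get
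\[
	\sum_ne_N(n)e_N(n+h)=\frac{N-|h|}{N^2}\,\EE\big(g\,g(\cdot+h)\big)\,\Gamma(h)+\calO\big(N^{-1}(\log N)^{-2}\big).
\]
The claim follows, because $\EE(g\,g(\cdot+h))\lesssim G$ and $z\ge(\log N)^4$.

The kernel of $\calM^m_N$ is supported on $\calO(H_N)$ points. Hence the set of $x$ such that, for some $N$, the average $\calM^m_Nf(x)$ involves a point with $f>H_N$ has size
\[
	\lesssim\sum_NH_N|\{f>H_N\}|\lesssim\|f\|_{\ell^1}.
\]
We discard this set, and also those $x$ for which $\sum_{|n|\le2N}f(x+n)>N$ for some $N$. For the remaining $x$ we have $\calM^m_Nf(x)=\calM^m_Nf_N(x)$, where $f_N$ is the restriction of $f$ to the points $y$ with $f(y)\le H_N$ and $\sum_{|n|\le N}f(y+n)\le N$. The primes $p\le R$ contribute kernels whose $\ell^1$ norms are summable in $N$. The rest of $\calM^m_Nf_N(x)$ is at most a constant multiple of
\[
	M_N[g]f(x)+\Big|\sum_ne_N(n)f_N(x+n)\Big|.
\]
The first term is handled by Claim \ref{clm:sieve}. By Claim \ref{clm:corr}, the squares of the $\ell^2$ norms of the second terms add up to
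\[
	\lesssim\sum_NH_N^{-1}\sum_{f(y)\le H_N}f(y)^2+\sum_N(\log N)^{-2}\|f\|_{\ell^1}\lesssim\|f\|_{\ell^1},
\]
and Chebyshev's inequality finishes the proof.
\end{proof}

\section{Weak type estimates for the periodic model}\label{sec:model}
In this section $J_0$ is a dyadic interval, and $\calD$ consists of its dyadic subintervals of length at least some fixed number. The halves of $I$ are denoted by $I_\pm$. On $J_0\times\ZZ_q$ we use the product of the counting measure and the uniform probability measure.

\begin{lemma}\label{lem:super}
Let $F(I):\ZZ_q\to[0,\Gamma]$, $I\in\calD$, satisfy $F(I)\ge\frac12(F(I_-)+F(I_+))$. Let $\rho\ge0$ have mean one, and suppose that
\[
	\EE|\rho\star H-\EE H|^2\le\gamma\big(\EE H+(\EE H)^2\big)\qquad\text{whenever }0\le H\le2\Gamma.
\]
If $\gamma^{1/3}\le\eta\le1$, then the set of $(x,u)$ such that $\rho\star F(I)(u)>\EE F(I)+2\eta$ for some $I\ni x$ has measure $\lesssim\gamma^{1/3}\eta^{-1}\mass$, where $\mass=|J_0|\,\EE F(J_0)$.
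\end{lemma}
\begin{proof}
Let $B=\eta\gamma^{-1/3}$. We discard the maximal intervals with $\EE F(I)>B$; their total length is at most $\mass/B$. If $J_0$ is not discarded, we call it a starting interval.

Given a starting interval $J$, put $H(J)=F(J)$. At points of $\ZZ_q$ where $H(I)\le\Gamma$, put
\[
	H(I_\pm)=H(I)+F(I_\pm)-\tfrac12\big(F(I_-)+F(I_+)\big),
\]
and elsewhere put $H(I_\pm)=H(I)$. Then $H$ is a martingale with $F\le H\le2\Gamma$. We stop it at the first $I$ that is discarded, is minimal in $\calD$, or satisfies $\EE(H(I)-F(I))>\eta$. Intervals of the last kind that are not discarded become new starting intervals. Summing over those that come from $J$, we have
\[
	\eta\sum|I|\le|J|\,\EE F(J)-\sum|I|\,\EE F(I).
\]
These inequalities telescope, so the starting intervals other than $J_0$ have total length at most $\mass/\eta$. Consequently $\sum_J|J|\,\EE F(J)\lesssim B\mass/\eta$.

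Where $H$ stops, $\EE H\le2(B+\eta)\le4B$. By Doob's inequality, the set on which $\rho\star H-\EE H$ ever exceeds $\eta$ has measure $\lesssim\eta^{-2}\gamma B|J|\,\EE F(J)$. The sum over $J$ is $\lesssim\gamma B^2\eta^{-3}\mass=\mass/B$. Outside these sets, $\rho\star F\le\rho\star H\le\EE H+\eta\le\EE F+2\eta$.
\end{proof}

\begin{theorem}\label{thm:model}
There is $C>0$ such that for all finitely supported $f\ge0$,
\[
	\Big|\Big\{x\in\ZZ:\sup_{m\ge1}\sup_{N\in\calN_m}M_N[\sigma_m]\big(f\ind{f\le P_m}\big)(x)>C\Big\}\Big|\le C\|f\|_{\ell^1}.
\]
\end{theorem}
\begin{proof}
We may restrict to $m\le m_0$ of a fixed parity and pass to dyadic intervals. Then the length of $I$ determines $m$. We may also assume that $f$ is supported in $J_0$. So it suffices to bound
\[
	Z(I,x)=\frac1{|I|}\sum_{y\in I}f(y)\ind{f(y)\le P_{m(I)}}\,\sigma_{m(I)}(y-x),\qquad x\in I\in\calD,
\]
where $m(I)\le m_0$ is a non-decreasing function of $|I|$, and $|I|\ge Q_{m(I)}$.

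Let $\calD_b=\{I\in\calD:m(I)\ge b\}$. For $u\in\ZZ_{Q_{m_0}}$ we write $u_b=u\bmod q_b$. Suppose that $E\subset J_0\times\ZZ_{Q_{m_0}}$ is a union of sets $I\times\{u\equiv r\bmod Q_b\}$ with $I\in\calD_b$. By considering the maximal intervals for each $r$, we see that
\begin{equation}\label{eq:diag}
	|\{x:(x,x)\in E\}|\le2\,\mathrm{meas}(E).
\end{equation}
Each exceptional set in $J_0\times\ZZ_{Q_{m_0}}$ below is of this form for some $b$.

\smallskip
\noindent\emph{The decomposition.}
For $1\le b\le m_0$ and $y\in I\in\calD$, let $c_b(y,I)=0$ if $f(y)\le P_b$, and otherwise let
\[
	c_b(y,I)=\max_{I\subset I'\in\calD}\ \frac{q_b}{|I'|}\sum_{y'\in I',\ y'\equiv y\bmod q_b}f(y').
\]
We say that the triple $(y,b,t)$ is \emph{fresh} at $I$ if $c_b(y,I)\le A_b^{2t}$, \emph{spent} if $c_b(y,I)>A_b^{2t+2}$, and \emph{active} otherwise. As $I$ shrinks, a triple can only move forward in the order fresh, active, spent. For given $y,b,I$, at most one $t$ is active. For $I\in\calD_b$ and every $r$,
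\begin{equation}\label{eq:cap}
	\frac{q_b}{|I|}\sum_{\substack{y\in I,\ y\equiv r\bmod q_b\\(y,b,t)\text{ fresh at }I}}f(y)\le A_b^{2t}+2P_b\le2A_b^{2t}.
\end{equation}
Let $\theta_b(y,I)$ be the proportion of fresh indices $t$. Put $\alpha_0(y,I;u)=\rho_0(y-u)$ and
\[
	\alpha_b(y,I;u)=\epsilon_b\sum_{t\text{ not spent}}\rho_{b,t}(y-u),\qquad\beta_b(y,I)=\ind{f(y)\le P_{m(I)}}\prod_{c>b}\theta_c(y,I).
\]
These quantities do not increase as $I$ shrinks, and $\EE_u\alpha_b\le\theta_b+\epsilon_b$ for $b\ge1$. Define
\[
	V_b(I,u)=\frac1{|I|}\sum_{y\in I}f(y)\beta_b(y,I)\prod_{c\le b}\alpha_c(y,I;u).
\]
For $b\ge1$, let $U_b$ be the part of $V_b$ obtained by keeping only the active index in $\alpha_b$. Then $U_b(I,u)=0$ unless $b<m(I)$, and the mean of $V_b-U_b$ over $u_b$ is $V_{b-1}$.

We first remove the spent triples. Fix $b$ and $t$. For each $r\in\ZZ_{q_b}$, take the maximal $I\in\calD_b$ for which $q_b|I|^{-1}\sum_{y\in I,\,y\equiv r}f(y)>A_b^{2t+2}$, and discard the points $x\in I$ with $\rho_{b,t}(r-x)\ne0$. There are at most $2A_b^{2t+1}|I|/q_b$ such points in $I$, hence at most $2\|f\|_{\ell^1}/A_b$ altogether. This is summable over $b$ and $t$. For the remaining $x$,
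\begin{equation}\label{eq:ZV}
	Z(I,x)=V_{m(I)}(I,x)\qquad\text{for all }I\ni x.
\end{equation}
Indeed, $f(y)\le P_{m(I)}$ implies that all triples $(y,b,t)$ with $b\ge m(I)$ are fresh.

\begin{claim}\label{clm:fresh}
For $b\ge1$, outside a set of measure $\calO(2^{-b}\|f\|_{\ell^1})$, we have
\[
	V_b(I,u)\le U_b(I,u)+V_{b-1}(I,u)+2^{1-b}\qquad\text{for all }I\in\calD_b\text{ containing }x.
\]
\end{claim}

Fix $u_0,\dots,u_{b-1}$. Then $V_b-U_b=\epsilon_b\sum_t\rho_{b,t}\star F_t(I)(u_b)$, where $F_t(I)(r)$ is the left side of \eqref{eq:cap} with the additional weight $\beta_b\prod_{c<b}\alpha_c$. Since the weights do not increase, $F_t$ is a supermartingale on $\calD_b$. By \eqref{eq:sigma} and \eqref{eq:cap}, it is bounded by $\Gamma=2Q_{b-1}A_b^{2t}$. In view of \eqref{eq:mix}, Lemma \ref{lem:super} applies with $\gamma=8\gamma_b$, $\eta=2^{-b}$ and $\mass\le\sum_yf(y)\sigma_{b-1}(y-u)$. Summing over $t$ and averaging over $u_0,\dots,u_{b-1}$, we get an exceptional set of measure $\lesssim n_b2^b\gamma_b^{1/3}\|f\|_{\ell^1}$. As $\epsilon_b\sum_t\EE F_t=V_{b-1}$, the claim follows.

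Now $V_0$ is at most a constant times the dyadic maximal function of $f$. By \eqref{eq:diag}, \eqref{eq:ZV} and Claim \ref{clm:fresh}, it remains to bound $\sum_bU_b(I,x)$. We use the identity
\begin{equation}\label{eq:maxmin}
	\sum_bU_b=\max_bU_b+\sum_a\min\Big(U_a,\max_{b>a}U_b\Big),
\end{equation}
which follows by telescoping $\max_{b\ge a}U_b$.

\smallskip
\noindent\emph{The largest term.}
Let $I_{y,b,t}$ be the largest interval at which $(y,b,t)$ is not fresh. Triples that are always fresh are omitted from the sums below.

\begin{claim}\label{clm:count}
For all $y$ and $a\ge0$,
\[
	\sum_{b>a}\sum_t\epsilon_b\prod_{c>a,\ c\ne b}\big(\theta_c(y,I_{y,b,t})+\epsilon_c\big)\le2.
\]
\end{claim}

Let $\mathcal C$ be any set of indices. When we pass from an interval to its half containing $y$, the numbers $\theta_c$ decrease to some $\theta_c'$, and
\[
	\sum_{b\in\mathcal C}(\theta_b-\theta_b')\prod_{c\in\mathcal C\setminus\{b\}}\theta'_c\le\prod_{c\in\mathcal C}\theta_c-\prod_{c\in\mathcal C}\theta_c'.
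\]
We regard all $\theta_c$ as equal to $1$ before $J_0$. Telescoping gives $\sum_{b\in\mathcal C}\sum_t\epsilon_b\prod_{c\in\mathcal C\setminus\{b\}}\theta_c(y,I_{y,b,t})\le1$. Expanding the product in the claim, we bound its left side by $\prod_c(1+\epsilon_c)\le2$.

By monotonicity, $U_b(I,u)\le|I|^{-1}\sum_{y\in I}f(y)K_b(y,u)$, where
\[
	K_b(y,u)=\epsilon_b\sum_t\rho_{b,t}(y-u)\,\beta_b(y,I_{y,b,t})\prod_{c<b}\alpha_c(y,I_{y,b,t};u)
\]
does not depend on $I$. Claim \ref{clm:count} gives $\sum_b\EE_uK_b(y,u)\le2$. We apply the dyadic maximal inequality for each $b$ and $u$, and then \eqref{eq:diag}. It follows that $\max_bU_b(I,x)\le1$ for all $I\ni x$, except for $\calO(\|f\|_{\ell^1})$ points $x$. In view of \eqref{eq:maxmin}, the theorem is reduced to the next claim.

\begin{claim}\label{clm:two}
Let $a\ge1$. The number of $x$ such that $U_a(I,x)>2^{-a}$ and $U_b(I,x)>2^{-a}$, for some $I\ni x$ and some $b>a$, is $\calO(2^{-a}\|f\|_{\ell^1})$.
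\end{claim}

Let $\eta=2^{-a}$ and $\delta=\eta^2$. We work in $\calD_a$ and fix $u_0,\dots,u_{a-1}$. Put
\[
	f'(y)=f(y)\sigma_{a-1}(y-u),\qquad\mass=\sum_yf'(y),\qquad G(I)=\{u_a:U_a(I,u)>\eta\}.
\]
The mean of $\mass$ over the fixed coordinates is $\|f\|_{\ell^1}$. By \eqref{eq:diag}, we may therefore discard sets of total measure $\calO(\eta\mass)$.

\emph{Step 1: epochs.} Discard the intervals on which the mean of $f'$ exceeds $2^a$, together with their subintervals. At most one index is active for each $y$, so every remaining $I$ satisfies $\EE_{u_a}U_a(I,u)\le2^a\epsilon_a$. Hence
\begin{equation}\label{eq:small}
	\dens\{u_a:U_a(I,u)>\eta/2\}\le\delta/2.
\end{equation}
If $J_0$ remains, it starts an epoch. If $J$ starts an epoch and $I\subset J$, let $G^J(I)$ be the union of $G(I')$ over $I\subset I'\subset J$. The maximal remaining intervals $I\subset J$ with $\dens(G^J(I))>\delta$ start new epochs. Each remaining $I$ belongs to the epoch of the smallest starting interval $J\supset I$, and then $\dens(G^J(I))\le\delta$.

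To count the epochs, let $n^\uparrow(x,u_a)$ be the number of times $U_a(I,u)$ passes from $[0,\eta/2]$ to $(\eta,\infty)$ as $I$ shrinks to $x$. Let $\tau_i$ be the beginning of the $i$-th attempt, and $\tau_i'$ its end, or the last interval if it fails. Both $V_a$ and $V_a-U_a$ are non-negative supermartingales. By optional stopping,
\[
	\sum_x\sum_i\big(U_a(\tau_i')-U_a(\tau_i)\big)\le|J_0|V_a(J_0,u),\qquad\sum_xU_a(\tau_1)\le|J_0|V_a(J_0,u),
\]
where only attempts that begin are counted. We also have $\sum_iU_a(\tau_i')\ge\eta n^\uparrow$ and $\sum_{i\ge2}U_a(\tau_i)\le\eta n^\uparrow/2$. Thus $\sum_x\EE_{u_a}n^\uparrow\le4\mass/\eta$.

By \eqref{eq:small}, between two consecutive starting intervals a set of $u_a$ of density at least $\delta/2$ completes such a passage. Therefore the starting intervals satisfy
\begin{equation}\label{eq:epochs}
	\sum_{J\ne J_0}|J|\lesssim\frac{\mass}{\eta\delta}=2^{3a}\mass.
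\end{equation}
We now also discard the intervals contained in more than $2^{4a}$ starting intervals $J\ne J_0$. They cover $\calO(\eta\mass)$ points.

\emph{Step 2: exceptional points.} Call $y$ \emph{exceptional} if there are $t$ and a remaining interval $I\ni y$, in the epoch of some $J$, such that $(y,a,t)$ is fresh at $I$ and
\begin{equation}\label{eq:exc}
	\EE_{u_a}\,\rho_{a,t}(y-u_a)\ind{G^J(I)}(u_a)>2\delta.
\end{equation}
We show that
\begin{equation}\label{eq:excmass}
	\sum_{y\text{ exceptional}}f'(y)\lesssim\delta\mass.
\end{equation}
Fix $t$ and $J$. For $x\in J$, let $G^J_x$ be the union of $G(I)$ over the intervals $I\ni x$ in the epoch of $J$, so that $\dens(G^J_x)\le\delta$. Let $E_x$ be the set of $r\in\ZZ_{q_a}$ with $\EE_{u_a}\rho_{a,t}(r-u_a)\ind{G^J_x}(u_a)>2\delta$. Pairing $\rho_{a,t}\star\ind{E_x}-\dens(E_x)$ with $\ind{G^J_x}$ and using \eqref{eq:mix}, we get
\[
	\delta^2\dens(E_x)^2\le\dens(G^J_x)\big(8\gamma_a\dens(E_x)^2+CP_aA_a^{-2t-1}\dens(E_x)\big).
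\]
Since $8\gamma_a\le\delta^2/2$, it follows that $\dens(E_x)\lesssim\delta^{-2}P_aA_a^{-2t-1}\dens(G_x^J)$.

For each $r$, take the maximal intervals $I$ of this epoch for which \eqref{eq:exc} holds with $y=r$. Then $r\in E_x$ for all $x\in I$. Every $y\equiv r$ that is exceptional through $t$ and $J$ lies in one of these intervals, and $(y,a,t)$ is fresh there. By \eqref{eq:cap}, the $f'$-mass of all points that are exceptional through $t$ and $J$ is at most
\[
	2Q_{a-1}A_a^{2t}\sum_{x\in J}\dens(E_x)\lesssim\delta^{-2}P_a^{-7}\sum_{x\in J}\dens(G^J_x).
\]
The last sum is at most $\mass/\eta$ for $J=J_0$, by the dyadic maximal inequality, and at most $\delta|J|$ for the other $J$. Summing over $J$ by \eqref{eq:epochs}, and then over $t$, we obtain $\calO(n_a2^{5a}P_a^{-7}\mass)$. This proves \eqref{eq:excmass}.

\emph{Step 3: the higher indices.} For $b>a$, let $\mathcal I_{y,b,t}$ be the family of remaining intervals at which $(y,b,t)$ is active. Put
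\begin{align*}
	h_{b,t}(y,u_a)&=\max_{I\in\mathcal I_{y,b,t}}\alpha_a(y,I;u)\ind{G(I)}(u_a),\\
	K'_b(y,u)&=\epsilon_b\sum_th_{b,t}(y,u_a)\,\rho_{b,t}(y-u)\,\beta_b(y,I_{y,b,t})\prod_{a<c<b}\alpha_c(y,I_{y,b,t};u),
\end{align*}
where an empty maximum is zero. For every remaining $I$,
\begin{equation}\label{eq:dom}
	U_b(I,u)\ind{G(I)}(u_a)\le\frac1{|I|}\sum_{y\in I}f'(y)K'_b(y,u).
\end{equation}
We always have $\EE h_{b,t}\le1$, so Claim \ref{clm:count} gives $\sum_{b>a}\EE_uK_b'(y,u)\le2$.

Now let $y$ be non-exceptional. For fixed $b$, the families $\mathcal I_{y,b,t}$ are disjoint runs of consecutive intervals in the chain of intervals containing $y$. Along the remaining part of this chain, the epoch changes at most $2^{4a}$ times. The states of the triples $(y,a,t')$ change at no more than $n_a+1$ steps. So, for all but $2^{4a}+n_a+1$ values of $t$, the family $\mathcal I_{y,b,t}$ lies in the epoch of a single $J$, and these states are constant on it. For such $t$, with $I$ the smallest member of the family, we have $h_{b,t}\le\alpha_a(y,I;u)\ind{G^J(I)}$. The active index of $\alpha_a$ contributes at most $\epsilon_a$ to the mean, and the fresh indices together contribute at most $2\delta$, because \eqref{eq:exc} fails. Using Claim \ref{clm:count} again, we find that
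\[
	\sum_{b>a}\EE_uK'_b(y,u)\le2(\epsilon_a+2\delta)+(2^{4a}+n_a+1)\sum_{b>a}\epsilon_b\lesssim\delta.
\]
Together with \eqref{eq:excmass}, this gives $\sum_{b>a}\sum_yf'(y)\EE_uK_b'(y,u)\lesssim\delta\mass$.

By \eqref{eq:dom} and the dyadic maximal inequality, the sets on which $U_a(I,u)>\eta$ and $U_b(I,u)>\eta$ for some remaining $I\ni x$ have measures whose sum over $b>a$ is $\calO(\delta\mass/\eta)=\calO(\eta\mass)$. We average over $u_0,\dots,u_{a-1}$ and apply \eqref{eq:diag} for each $b$. This proves Claim \ref{clm:two}, and with it the theorem.
\end{proof}

\section{The maximal inequality and pointwise convergence}\label{sec:app}
\subsection{Proof of Theorem \ref{thm:C}}
The finitely many averages with $N<2N_1$ are bounded on $\ell^1(\ZZ)$. By Lemma \ref{lem:sum}, positivity and homogeneity, it suffices to show that for finitely supported $f\ge0$,
\[
	\Big|\Big\{x\in\ZZ:\sup_m\sup_{N\in\calN_m}\calM^m_Nf(x)>C\Big\}\Big|\lesssim\|f\|_{\ell^1}.
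\]
For each $m$, write $f=f_m^1+f_m^2+f_m^3$ according as $f\le P_m$, $P_m<f\le2N_{m+1}$, or $f>2N_{m+1}$.

The averages of the functions $f_m^3$ vanish outside a set of size $\sum_m2N_{m+1}|\{f>2N_{m+1}\}|\lesssim\|f\|_{\ell^1}$. To $f_m^2$ we apply Theorem \ref{thm:block}. This is enough because $N_{m+1}=P_{m+k+5}$, and hence $\sum_m\|f_m^2\|_{\ell^1}\le(k+6)\|f\|_{\ell^1}$. Finally, by Theorem \ref{thm:l2}, the averages $\calM_N^mf_m^1$ and $M_N[\sigma_m]f^1_m$ differ by at most $1$, for all $m$ and $N\in\calN_m$, outside a set of size
\[
	\lesssim\sum_mP_m^{-2}\|f_m^1\|_{\ell^2}^2\lesssim\|f\|_{\ell^1}.
\]
Theorem \ref{thm:model} now completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:A}}
The density bound is part of Lemma \ref{lem:sum}. By Calder\'on's transference principle \cite{cald}, Theorem \ref{thm:C}, Theorem \ref{thm:l2} and Lemma \ref{lem:per} hold on $(X,\calB,\mu,T)$, where we keep the same notation for the averages. In view of the maximal inequality, it is enough to consider $0\le f\le1$.

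Birkhoff's theorem for $T^{Q_b}$ shows that $M_N[\sigma_b]f$ converges almost everywhere to a function $f_b$. For $m\ge b$, we write $\sigma_m-\sigma_b$ as the sum of $\sigma_c-\sigma_{c-1}$ over $b<c\le m$, and note that $N_c\ge Q_c^6$. Then \eqref{eq:sigma}, Lemma \ref{lem:per} and Theorem \ref{thm:l2} give
\[
	\Big\|\limsup_{m\to\infty}\sup_{N\in\calN_m^\tau}\big|\calM^m_Nf-f_b\big|\Big\|_{L^2}\le C_\tau P_b^{-1}.
\]
Hence $f_b$ tends in $L^2$ to some $f_\infty$, and $\sup_{N\in\calN^\tau_m}|\calM^m_Nf-f_\infty|\to0$ almost everywhere. Since $N\calM^m_Nf$ is non-decreasing in $N$, by letting $\tau\to1$ along a sequence we get the same conclusion with the supremum over $[N_m,N_{m+1}]$. As $\calM^m_N1\to1$, Lemma \ref{lem:sum} yields
\[
	\scrA^\bfS_Nf-f_\infty=\int\big(\calM^m_tf-f_\infty\calM^m_t1\big)\,{\rm d}\kappa_N(m,t)\longrightarrow0
\]
almost everywhere. If all powers of $T$ are ergodic, then $f_b=\int f\,{\rm d}\mu$ for every $b$. \qed

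\section{Divergence for denser sets}\label{sec:div}
We now prove Theorem \ref{thm:B}. By the principles of Sawyer \cite{saw} and Conze \cite{con}, almost everywhere convergence for all of $L^1$ in one non-atomic ergodic system implies a weak type $(1,1)$ maximal inequality, with a common constant, in all systems. We show that no such constant exists on finite cyclic groups.

Fix $M\in\NN$ and an integer $K\ge8e^{2M}$. Let $\gamma=1/K$ and $L=MK+1$. Consider the non-empty words of length at most $K$ in the letters $1,\dots,L$. We number them $j(w)=1,\dots,J$ so that $j(w)<j(w')$ if $w$ is a proper prefix of $w'$, or if $w$ has the larger letter at the first place where they differ. Let $Y$ be a large integer. The symbol $o(1)$ refers to $Y\to\infty$ with $M$ and $K$ fixed.

\begin{claim}\label{clm:mod}
There are pairwise coprime square-free numbers $q_1,\dots,q_J$ and scales $N_0=1,N_1,\dots,N_J$ with the following properties, where $Z_j=YN_{j-1}$. All prime factors of $q_j$ exceed $Z_j$, and $\varphi(q_j)/q_j=(1+o(1))/Z_j$. The distribution of $\bfS\cap[1,N_j]$ modulo $q_1\cdots q_j$ is $o(1)$-close in total variation to the uniform distribution on the units.
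\end{claim}
\begin{proof}
Given $N_{j-1}$, put $y_0=Z_j$ and $y_i=y_{i-1}^{Z_j}$. For $1\le i\le Y$, let $q_{j,i}$ be the product of the primes in $(y_{i-1},y_i]$. Let $M_j$ be the product of all $q_{j',i}$ with $j'\le j$, and let $N_j=M_j^2$. Each step involves a bounded number of exponentiations, so $\log_kN_J\le Y$ for some $k$ depending only on $J$. By hypothesis, $\pi_\bfS(N_j)\ge\pi(N_j)/Y$ for all $j\ge1$ when $Y$ is large.

The primes dividing $M_j$ form a proportion $o(1)$ of $\bfS\cap[1,N_j]$. By the Brun--Titchmarsh inequality, the law of the others modulo $M_j$ has density $\calO(Y)$ with respect to the uniform measure on the units. Its relative entropy is thus $\calO(\log Y)$. Under the uniform measure, the residues modulo $q_{1,i}\cdots q_{j,i}$ are independent for different $i$. Hence the relative entropies of these $Y$ marginals add up to $\calO(\log Y)$. So there is one $i$ for which they are $\calO(J\log Y/Y)$ for all $j$. Take $q_j=q_{j,i}$, and apply Pinsker's inequality and Mertens' theorem.
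\end{proof}

To each word $w$ we attach a set $D_w$, a function $g_w\ge0$ of mean one, both on $\ZZ_q$ with $q=q_{j(w)}$, and a number $\gamma_w$. If $w$ ends with $L$, we take $D_w=\ZZ_q$, $g_w=1$ and $\gamma_w=1$. Otherwise, let $\theta=\varphi(q)/q$ and
\[
	\ell=\lfloor\gamma(1+\gamma)/\theta\rfloor,\qquad g_w=(q/\ell)\ind{[0,\ell)},\qquad\gamma_w=\gamma.
\]
All prime factors of $q$ exceed $\ell$. So two distinct translates of the set of units, by elements of $[0,\ell)$, meet in density at most $\theta^2$. The support of $\Lambda_q\star g_w$ therefore has density at least $\theta\ell-(\theta\ell)^2/2\ge\gamma$. It is a union of $\varphi(q)$ intervals, and we choose in it a set $D_w$ of density $\gamma+o(1)$ that is a union of $\calO(\varphi(q))$ intervals. In both cases,
\begin{equation}\label{eq:focus}
	\gamma_w\,\Lambda_q\star g_w\ge(1+\gamma)^{-1}\qquad\text{on }D_w.
\end{equation}

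For a word $w=l_1\cdots l_h$ with $0\le h<K$, we define on $\ZZ_{q_1\cdots q_J}$
\[
	f_w=\prod_{l<L}\frac{\ind{D_{wl}^c}}{1-\gamma}\ \prod_{i=1}^h\bigg(\gamma_{l_1\cdots l_i}\,g_{l_1\cdots l_i}\prod_{l<l_i}\ind{D^c_{l_1\cdots l_{i-1}l}}\bigg),\qquad f=\sum_wf_w.
\]
The factors of $f_w$ have distinct moduli, so they are independent. Put $p_l=\gamma(1-\gamma)^{l-1}$ for $l<L$, and $p_L=(1-\gamma)^{L-1}$. Then $\EE f_w=p_{l_1}\cdots p_{l_h}+o(1)$, and hence $\EE f=K+o(1)$.

Each point $x$ determines a word $l_1(x)\cdots l_K(x)$, in which $l_i(x)$ is the least $l$ with $x\in D_{l_1(x)\cdots l_{i-1}(x)l}$. Up to $o(1)$, these letters are independent with law $(p_l)$.

\begin{claim}\label{clm:low}
Outside a set of density $o(1)$,
\[
	\max_j\calA^\bfS_{N_j}f(x)\ge\frac13\sum_{h=1}^K(1-\gamma)^{1-l_h(x)}.
\]
\end{claim}
\begin{proof}
Fix a word $l_1\cdots l_K$ with number $j$, and its prefix $w$ of length $h<K$. Write $f_w=f'f''$, where $f'$ collects the factors with moduli $q_1,\dots,q_j$. By the choice of the numbering, $f''$ consists of the factors attached to the words $l_1\cdots l_{i-1}l$ with $l<l_i$ and $i\le h+1$. At the points $x$ that determine our word, $f''(x)=(1-\gamma)^{1-l_{h+1}}$.

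The function $f''$ is bounded by $e^{2M}$ and is independent of $f'$. A translation by at most $N_j$ changes it on a set of density $o(1)$, because $N_j\varphi(q_{j'})/q_{j'}=\calO(1/Y)$ for $j'>j$. Together with Claim \ref{clm:mod}, this gives
\[
	\EE\big|\calA^\bfS_{N_j}f_w-f''\cdot(\Lambda_{q_1\cdots q_j}\star f')\big|=o(1).
\]
The last convolution is the product of the convolutions of the separate factors of $f'$. Each factor $\ind{D^c}/(1-\gamma)$ becomes $1+o(1)$ in $L^2$, since $\hat\Lambda_q(\xi)=o(1)$ uniformly for $\xi\ne0$. By \eqref{eq:focus}, the other factors contribute at least $(1+\gamma)^{-K}\ge e^{-1}$ at the points that determine our word. Summing over $h$ proves the claim, as the number of words does not depend on $Y$.
\end{proof}

Under the law $(p_l)$, the variable $(1-\gamma)^{1-l}$ has mean $M+1$ and is bounded by $e^{2M}$. By Chebyshev's inequality and the choice of $K$, a sum of $K$ independent copies exceeds $K(M+1)/2$ with probability at least $1/2$. For large $Y$, Claim \ref{clm:low} therefore shows that $\sup_N\calA^\bfS_Nf\ge KM/6$ on a set of density at least $1/3$, while $\EE f\le2K$. The weak type constant is thus at least $M/36$. Since $M$ was arbitrary, Theorem \ref{thm:B} follows. \qed

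\end{document}
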